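\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{The Euclidean minimum of a typical number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

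\begin{document}

\begin{abstract}
We study the Euclidean minimum of $S_n$ fields of degree $n\le5$ with a real place, ordered by discriminant $D$. For almost all real quadratic and complex cubic fields it is asymptotic to $\kappa|D|^{1/2}$, where $\kappa>0$ is Davenport's constant for the signature. When the unit rank is at least two, it is almost always smaller than $|D|^{1/2}$ by a power of $\log|D|$. The second result extends to every degree for fields defined by binary forms ordered by height.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a number field of degree $n$, signature $(r_1,r_2)$ and discriminant $D_K$. Its \emph{Euclidean minimum} is
\begin{equation}
M(K)=\sup_{x\in K}\ \inf_{\alpha\in\cO_K}|N_{K/\Q}(x-\alpha)|.
\end{equation}
It measures how small the remainder can be made when one integer of $K$ is divided by another. In particular, $K$ is norm-Euclidean if $M(K)<1$.

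There is a corresponding quantity for any lattice $\Lambda$ in $\R^{r_1}\times\C^{r_2}$. Write $N(x)=\prod_{i\le r_1}|x_i|\prod_{i>r_1}|x_i|^2$, let $d(\Lambda)$ be $2^{r_2}$ times the covolume of $\Lambda$, and set
\begin{equation}
\mu(\Lambda)=\frac1{d(\Lambda)}\sup_x\inf_{\lambda\in\Lambda}N(x-\lambda),\qquad \kappa(r_1,r_2)=\inf_\Lambda\mu(\Lambda).
\end{equation}
We call $\kappa(r_1,r_2)$ \emph{Davenport's constant}. Every order $R\subset K$ satisfies
\begin{equation}\label{order_bound}
M(K)\le\mu(R)\,|\Disc R|^{1/2}.
\end{equation}
Equality holds for $R=\cO_K$. This is due to Barnes and Swinnerton-Dyer and to van der Linden in unit rank one, and to Cerri in general; see \cite{C06}.

Davenport \cite{D50,D51a} proved that $M(K)\gg|D_K|^{1/2}$ for real quadratic and complex cubic fields. For totally real fields of fixed degree one has $M(K)\ll|D_K|^{1/2}$, and Minkowski's conjecture asserts that the constant may be taken to be $2^{-n}$; see \cite{L95,M05}. In mixed signature the known upper bounds have larger exponents. For complex cubic fields Swinnerton-Dyer \cite{S54} obtained the exponent $\frac23$, which cannot be lowered for all such fields. In general Davenport \cite{D52} obtained the exponent $\frac{n}{2(r_1+r_2)}$, and the constant in his bound is improved in \cite{BBJ,DSS}.

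These bounds leave open the size of $M(K)$ for most fields. We show that $M(K)/|D_K|^{1/2}$ converges in probability to its least possible value. Here an $S_n$ field is a field of degree $n$ whose normal closure has Galois group $S_n$, and `almost all' refers to natural density.

\begin{theorem}\label{main_theorem}
Let $2\le n\le5$ and fix a signature with $r_1\ge1$. Order the $S_n$ fields of this signature by $|D_K|$.
\begin{enumerate}
\item If the signature is $(2,0)$ or $(1,1)$, then $\kappa=\kappa(r_1,r_2)$ is positive, and for each $\eta>0$ almost all $K$ satisfy
\[
\kappa\,|D_K|^{1/2}\le M(K)\le(\kappa+\eta)\,|D_K|^{1/2}.
\]
\item In the remaining six signatures, almost all $K$ satisfy
\[
M(K)\le\frac{|D_K|^{1/2}}{(\log|D_K|)^{1/20}}.
\]
\end{enumerate}
\end{theorem}

Thus in the two signatures of unit rank one, Davenport's lower bound is attained asymptotically by almost every field, including its optimal constant. In higher rank almost every field satisfies Minkowski's bound with room to spare, whether or not it is totally real. For comparison, the general bound above has exponents $\frac23$, $\frac58$ and $\frac56$ in signatures $(2,1)$, $(3,1)$ and $(1,2)$.

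The restriction $n\le5$ enters only through the parametrization and counting of fields. For an irreducible binary form $f$, let $K_f=\Q[x]/(f(x,1))$.

\begin{theorem}\label{forms_theorem}
Let $n\ge4$. Consider the integral binary forms $f$ of degree $n$ which have a real root and coefficients bounded by $H$ in absolute value. As $H\to\infty$, all but $o(H^{n+1})$ of them are irreducible and satisfy
\[
M(K_f)\le\frac{|\Disc f|^{1/2}}{(\log H)^{1/20}}.
\]
\end{theorem}

By \cite[Theorem 2]{BSW}, the forms with $\Disc f=D_{K_f}$ have density $\zeta(2)^{-1}\zeta(3)^{-1}>\frac12$. The forms with $f(1,0)f(0,1)<0$ have density $\frac12$ and have a real root. So in every degree, Theorem \ref{forms_theorem} is a bound in terms of the field discriminant for a positive proportion of forms.

We do not evaluate $\kappa(2,0)$ or $\kappa(1,1)$ numerically. We make no attempt to optimize the exponent $\frac1{20}$, and we prove no lower bound in higher rank. The method needs a real place, so totally complex fields are not treated.

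\subsection{Earlier work and outline of the method}
Bhargava and Harron \cite{BH} show that the shapes of the lattices $\cO_K/\Z$ equidistribute for $n=3,4,5$. The shape alone is too coarse for our purpose. We also need the values modulo one of a real embedding on $\cO_K$, which define a character of $\cO_K/\Z$. Yifrach \cite{Y} proves that the shape and this character equidistribute jointly. We need a version which is valid at polynomially small scales, and we prove it in Section \ref{rings_section}.

On the space of lattices, Shapira \cite{Sh} answered a question of Cassels by showing that $\mu(\Lambda)=0$ for almost every lattice in $\R^n$, $n\ge3$. The semicontinuity and dense orbit argument of Section \ref{lattice_section} is taken from his paper. Part (1) of Theorem \ref{main_theorem} comes from joining that argument to equidistribution of Yifrach's type. With Shapira's theorem, the same reasoning gives $M(K)=o(|D_K|^{1/2})$ for almost all of the totally real fields in part (2).

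The rate in part (2), and the mixed signatures, rest on Proposition \ref{covering_prop}. It states that a random linear form approximates \emph{every} point of the circle multiplicatively well, with a gain of a power of the logarithm. For the simultaneous form of Cassels' problem, Gorodnik and Vishe \cite{GV} gain a power of a five times iterated logarithm. Our proof is elementary and has two steps. A positivity argument, in the style of the Hal\'asz--Montgomery inequality, first shows that the badly approximated points fit into few short intervals. A lacunary sequence, which sees only finer digits of the linear form, then reaches each of these intervals. Lacunary sequences are a familiar way to obtain uniformity in a shift; see \cite{CT}.

Throughout, $m=n-1$, $\T=\R/\Z$, and $\|\cdot\|$ is the distance to the nearest integer.

\section{Spaces of rings}\label{rings_section}
A \emph{homogeneous family} of rank $n$ and weight $k\ge1$ on $V=\R^d$ is a commutative and associative multiplication table
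\begin{equation}
\alpha_i\alpha_j=c_{ij}^0(v)+\sum_{l=1}^mc_{ij}^l(v)\alpha_l\qquad(1\le i,j\le m)
\end{equation}
on a basis $1,\alpha_1,\dots,\alpha_m$. The $c_{ij}^l$ are polynomials which take integer values on $\Z^d$. They are homogeneous of degree $k$ for $l\ge1$ and of degree $2k$ for $l=0$. Write $R(v)$ for the ring attached to $v\in\Z^d$. We require that $R(v)\otimes\Q$ is a field for some $v$, and is $\Q^n$ for some other $v$. Let $V^{(r_2)}$ be the open set on which the table defines the real algebra $\R^{r_1}\times\C^{r_2}$.

The parametrizations of cubic, quartic and quintic rings in \cite{DF,B04,B08} are homogeneous families, with $(d,k)=(4,1)$, $(12,2)$ and $(40,5)$. So are the rings $R_f$ attached to binary forms of degree $n$, with $(d,k)=(n+1,1)$; see \cite{W11}. For irreducible $f$, the ring $R_f$ is an order in $K_f$ of discriminant $\Disc f$.

\begin{lemma}\label{compact_lemma}
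Let $n=3,4,5$ and fix a signature. There are $\gg X$ fields of type $S_n$ and of this signature with $|D_K|\le X$. For each $\eta>0$ there is a compact set $\Omega\subset V^{(r_2)}$ such that all but $(\eta+o(1))X$ of them have $\cO_K\cong R(v)$ for some $v\in\Z^d\cap X^{1/d}\Omega$.
\end{lemma}

\begin{proof}
The first statement is in \cite{DH,B05,B10}. Call $v$ irreducible if $R(v)$ is an order in an $S_n$ field. The counting theorems of \cite{D51b,B05,B10}, collected in \cite{BH}, give a region $\cF\subset V^{(r_2)}$, counted with bounded multiplicity, with the following properties. It has finite volume, and its bounded parts are Jordan measurable. Each of our rings $\cO_K$ is $R(v)$ for some $v\in\Z^d\cap X^{1/d}\cF$. The number of irreducible integer points in $X^{1/d}\cF$ is $(\vol\cF+o(1))X$.

Choose a finite union of closed cubes $\Omega\subset V^{(r_2)}$ with $\vol(\cF\setminus\Omega)<\eta$. By Hilbert's irreducibility theorem, $X^{1/d}(\cF\cap\Omega)$ contains $(\vol(\cF\cap\Omega)+o(1))X$ irreducible points. Subtracting proves the claim.
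\end{proof}

\subsection{The lattice of a ring}
Fix a homogeneous family, a signature with $r_1\ge1$, and a closed cube $\cQ\subset V^{(r_2)}$. Put $E=\R^{r_1-1}\times\C^{r_2}$, an algebra of dimension $m$ with unit $\one$. For $x$ in a neighborhood of $\cQ$, choose an isomorphism $(\sigma,\sigma')$ from the algebra at $x$ to $\R\times E$ which depends analytically on $x$. Define
\begin{equation}
g_i(x)=\sigma(\alpha_i),\qquad b_i(x)=\sigma'(\alpha_i)-g_i(x)\one.
\end{equation}
The $b_i(x)$ form a basis of $E$, and we write $b(x)q=\sum q_ib_i(x)$ for $q\in\Z^m$. Replacing $x$ by $Tx$ multiplies each $\alpha_i$ by $T^k$. Hence for $v=Tx\in\Z^d$,
\begin{equation}\label{ring_lattice}
R(v)=\left\{\left(z,\ T^kb(x)q+z\one\right):q\in\Z^m,\ z\equiv q\cdot\xi_v\bmod1\right\},\qquad\xi_v=T^kg(x)\in\T^m.
\end{equation}

\begin{lemma}\label{nonpolynomial_lemma}
If $0\ne h\in\R^m$, then $h\cdot g$ is not a polynomial on $\cQ$.
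\end{lemma}

\begin{proof}
The multiplication table defines a finite \'etale cover $Y$ of $\{\Disc\ne0\}\subset\mathbb A^d_\Q$. One fiber is the spectrum of a field, so $Y$ is connected. It is smooth and has a rational point, so $Y_\C$ is integral. The points $(x,\sigma)$ with $x\in\cQ$ are therefore Zariski dense in $Y_\C$. If $h\cdot g$ were a polynomial $P$, the function $\sum h_i\alpha_i-P$ would vanish on $Y_\C$. This is impossible, since $1,\alpha_1,\dots,\alpha_m$ is a basis.
\end{proof}

\subsection{Equidistribution at small scales}
\begin{proposition}\label{equidistribution_prop}
There is $\theta>0$ such that, as $T\to\infty$,
\begin{equation}
\frac1{T^d}\sum_{v\in\Z^d\cap T\cQ}F(v/T,\xi_v)=\int_\cQ\int_{\T^m}F(x,\xi)\,d\xi\,dx+o(1),
\end{equation}
uniformly for $F:\cQ\times\T^m\to[0,1]$ with Lipschitz constant at most $T^\theta$.
\end{proposition}

\begin{proof}
Assume $\theta\le\frac1{100}$. With uniform error $o(1)$, replace $F$ by its Fej\'er mean of order $T^{2\theta}$ in the variable $\xi$, and write this as $\sum_hF_h(x)e(h\cdot\xi)$. The coefficients $F_h$ are bounded by $1$ and have Lipschitz constant at most $T^\theta$. The term $h=0$ gives the integral. We show that every other term contributes $O(T^{-c})$, with $c>0$ independent of $\theta$. It then suffices to take $2m\theta<c$.

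Put $l=k+1\ge2$. Fix a finite set of nonzero vectors $w\in\Z^d$ such that no nonzero form of degree $l$ vanishes on all of them. By Lemma \ref{nonpolynomial_lemma}, the map $h\mapsto\max_w\sup_\cQ|\partial_w^l(h\cdot g)|$ is a norm on $\R^m$. So for each integral $h\ne0$ we may choose $w$ such that $G=\partial_w^l(h\cdot g)$ satisfies $\sup_\cQ|G|\gg1$. The functions $G$ lie in a fixed finite dimensional space of functions analytic near $\cQ$. On such a space sublevel sets obey a uniform power bound, by \cite[Proposition 3.4]{KM} and compactness. Thus for some $c_1>0$,
\begin{equation}\label{sublevel}
\vol\{x\in\cQ:|G(x)|\le y\}\ll y^{c_1}.
\end{equation}

Apart from $O(T^{d-1/10})$ points, partition $\Z^d\cap T\cQ$ into progressions of step $w$ and length $P=\lfloor T^{9/10}\rfloor$. Along each one, $F_h(v/T)$ and $G(v/T)$ vary by $O(T^{-2/25})$. Discard the progressions on which $|G|\le T^{-1/20}$ at some point. By \eqref{sublevel}, they contain $O(T^{d-c_1/20}+T^{d-1})$ points.

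On a remaining progression, the phase $f(t)=T^kh\cdot g((v+tw)/T)$ has $f^{(l)}=G/T$. Thus $|f^{(l)}|\asymp\Delta$ for some $\Delta$ with $T^{-21/20}\le\Delta\ll T^{-49/50}$. Van der Corput's estimate \cite[Theorems 5.9 and 5.13]{T86} gives
\[
\frac1P\sum_{t\le P}e(f(t))\ll\Delta^{1/(2^l-2)}+P^{-4/2^l}\Delta^{-1/(2^l-2)}.
\]
The first term saves a power of $T$. Since $2^l-2\ge2^{l-1}$, the second is $O(T^{-3/2^{l+1}})$.
\end{proof}

\section{The inhomogeneous minimum on the space of lattices}\label{lattice_section}
For a lattice $\Lambda\subset E$ and $\xi\in\Hom(\Lambda,\T)$, set
\[
\Lambda_\xi=\{(z,\lambda)\in\R\times\Lambda:z\equiv\xi(\lambda)\bmod1\}.
\]
We identify $a\in E$ with the character $\lambda\mapsto\langle a,\lambda\rangle$. For the following lemma, compare \cite[Sections 4 and 6]{Sh}.

\begin{lemma}\label{generic_lemma}
The function $\mu$ is upper semicontinuous. For every lattice $\Lambda\subset E$ and almost every $\xi$, we have $\mu(\Lambda_\xi)=\kappa(r_1,r_2)$.
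\end{lemma}

\begin{proof}
Let $\Gamma$ be a lattice in $\R\times E$ with $\mu(\Gamma)<c$. The $\Gamma$-translates of the open set $\{N<c\,d(\Gamma)\}$ cover a closed fundamental parallelepiped. Finitely many of them suffice, and such a cover persists when the basis of $\Gamma$ is perturbed. This proves semicontinuity.

The flow $a_t(z,y)=(e^{mt}z,e^{-t}y)$ preserves $\mu$. Call a lattice generic if its orbit accumulates, as $t\to+\infty$, at every lattice of the same covolume. By semicontinuity and scale invariance, a generic lattice has $\mu=\kappa$. By Moore's ergodicity theorem, $g\Lambda_0$ is generic for almost all $g\in\mathrm{SL}(\R\times E)$.

Let $P$ be the stabilizer of the subspace $E$. For $p\in P$ the conjugates $a_tpa_{-t}$ converge as $t\to+\infty$, so $P$ preserves genericity. Put $u_a(z,y)=(z+\langle a,y\rangle,y)$. The products $pu_a$ form an open set of full measure, on which Haar measure is equivalent to a product measure. By Fubini's theorem, $u_a\Lambda_0=\Lambda_a$ is generic for almost all $a\in E$.
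\end{proof}

\section{A covering estimate}
In this section $E=E_1\oplus E_2$ is an orthogonal sum, with $m_i=\dim E_i\ge1$ and $m_1+m_2=m$. The lattice $\Lambda\subset E$ varies in a fixed compact set, on which implied constants may depend. For $\lambda=(\lambda_1,\lambda_2)$ put
\begin{equation}
\Pi(\lambda)=\max(1,|\lambda_1|)^{m_1}\max(1,|\lambda_2|)^{m_2}.
\end{equation}
Let $\xi\in\Hom(\Lambda,\T)$ be Haar random. Then $\xi(\lambda)$ is uniform for $\lambda\ne0$, and $\xi(\lambda)$ and $\xi(\lambda')$ are independent when $\lambda$ and $\lambda'$ are linearly independent.

\begin{proposition}\label{covering_prop}
Let $L$ be large and $\eps=L^{-1/19}$. With probability $1-O(\eps^{1/4})$ the following holds. For every $\gamma\in\R$ there is $\lambda\in\Lambda$ with
\begin{equation}\label{covering}
\Pi(\lambda)\le2^me^L,\qquad\Pi(\lambda)\,\|\xi(\lambda)-\gamma\|\le2^{m+3}\eps.
\end{equation}
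\end{proposition}

For $\eps^2L\le j\le L$ and $j/4\le s\le3j/4$, define the box
\begin{equation}
W(j,s)=\left\{\lambda\in\Lambda:|\lambda_1|\le e^{s/m_1},\ |\lambda_2|\le e^{(j-s)/m_2}\right\}.
\end{equation}
Both radii are at least $\exp(\eps^{-17}/4m)$, so $\#W(j,s)\asymp e^j$. On $W(j,s)+W(j,s)$ we have $\Pi\le2^me^j$. Fix a unit vector $a\in E_1$.

\subsection{Correlations along a row of boxes}
Set
\[
B=\eps^{-2},\qquad R=\lceil e^{2B}\rceil,\qquad J=\left\lfloor\frac{\eps^{-15}}{72m}\right\rfloor,\qquad\cJ=\{L,L-B,L-2B,\dots\}\cap[\eps^2L,L].
\]
For $j\in\cJ$, \emph{row} $j$ consists of the boxes
\[
W_{j,i}=W(j,\ j/4+6m_1i\log R),\qquad1\le i\le J.
\]
Since $\log R\le3B$, each of these has $s\le j/2$. Define
\[
w_0=\min_{j,i}e^{-j}\#W_{j,i}\asymp1,\qquad\beta=\frac{w_0\eps^2}4,\qquad U=\frac1{2w_0\eps^4}.
\]
Fix a row, write $W_i=W_{j,i}$ and $\delta=\eps^4e^{-j}$, and put
\begin{equation}
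\phi_i(y)=\frac{\#\{\lambda\in W_i:\|y-\xi(\lambda)\|\le\delta\}}{2\delta\,\#W_i},\qquad\rho_i=\phi_i*\phi_i.
\end{equation}
These are even probability densities on $\T$.

\begin{lemma}\label{correlation_lemma}
For each real $x$ with $2\delta\le|x|\le\frac12$,
\[
\Prob\left(\sum_{i=1}^J\min(\rho_i(x),U)>(1+\beta)J\right)\ll\frac1{\eps^6R}.
\]
\end{lemma}

\begin{proof}
Let $\nu_i$ be the law of the sum of two independent uniform elements of $W_i$, so that $\nu_i(\lambda)\ll e^{-j}$. Let $\tau$ be the triangular probability density supported on $[-2\delta,2\delta]\subset\T$. Since $\tau(x)=0$,
\[
Y_i:=\rho_i(x)=\sum_{\lambda\ne0}\nu_i(\lambda)\,\tau(x-\xi(\lambda)).
\]
For $0\le i\le J$ put $S_i=e^{j/(4m_1)}R^{6i}$ and $\ell_i=(Re^jS_i)^{-1}$. Thus $S_i$ is the first radius of $W_i$. Realize $\xi$ as $\xi_0+ta$, where $\xi_0$ is Haar random and $t$ is independent and uniform in $[0,\ell_0)$. Let $\cF_i$ be the $\sigma$-algebra generated by $\xi_0$ and $\lfloor t/\ell_i\rfloor$. These increase with $i$, because $\ell_{i-1}/\ell_i=R^6$ is an integer. Since $\int|\tau'|=1/\delta$,
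\begin{equation}\label{measurable}
\Ex\,|Y_i-\Ex(Y_i|\cF_i)|\le\ell_i\,\Ex\,|\partial_tY_i|\le\frac{2\ell_iS_i}\delta=\frac2{\eps^4R}.
\end{equation}
We claim also that
\begin{equation}\label{conditional_mean}
\Ex\,|\Ex(Y_i|\cF_{i-1})-1|\ll\frac1R.
\end{equation}

To see this, write
\[
\Ex(Y_i|\cF_{i-1})=\sum_{\lambda\ne0}\nu_i(\lambda)\,\tau_\lambda(x-\xi'(\lambda)).
\]
Here $\xi'=\xi_0+\ell_{i-1}\lfloor t/\ell_{i-1}\rfloor a$ is Haar distributed, and $\tau_\lambda$ is the convolution of $\tau$ with the uniform measure on an interval of length $\ell_{i-1}|\langle a,\lambda\rangle|$. Each term is nonnegative and has mean $\nu_i(\lambda)$.

Call $\lambda$ degenerate if $|\langle a,\lambda\rangle|\le S_i/R$, or if $\lambda\in q\Lambda$ for some integer $q>R$. The first kind has $\nu_i$-mass $O(1/R)$. If $S$ and $S'$ are the radii of $W_i$, the nonzero vectors of the second kind have mass
\[
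\ll\sum_{R<q\ll\max(S,S')}\left(\frac1S+\frac1q\right)\left(\frac1{S'}+\frac1q\right)\ll\frac1R+\frac L{\min(S,S')}\ll\frac1R.
\]
So the degenerate terms contribute $O(1/R)$ to \eqref{conditional_mean}.

For nondegenerate $\lambda$ the interval has length at least $R^4e^{-j}$. Thus $\tau_\lambda\le1+e^jR^{-4}$, and $\tau_\lambda(x-\xi'(\lambda))$ has variance at most $e^jR^{-4}$. A line through the origin contains at most $2R$ nondegenerate vectors, and terms on different lines are uncorrelated. The nondegenerate part of the sum therefore has variance
\[
\ll R\cdot e^jR^{-4}\sum_\lambda\nu_i(\lambda)^2\ll R^{-3}.
\]
This proves \eqref{conditional_mean}.

Now let $Z_i=\min(\Ex(Y_i|\cF_i),U)$, so that $\Ex(Z_i|\cF_{i-1})\le\Ex(Y_i|\cF_{i-1})$. By \eqref{measurable} and \eqref{conditional_mean},
\[
\sum_i\min(Y_i,U)\le J+\sum_i\bigl(Z_i-\Ex(Z_i|\cF_{i-1})\bigr)+Z,
\]
where $Z\ge0$ and $\Ex Z\ll J/(\eps^4R)$. Markov's inequality gives $\Prob(Z>\beta J/2)\ll1/(\eps^6R)$. By Azuma's inequality, the middle sum exceeds $\beta J/2$ with probability at most $\exp(-\beta^2J/8U^2)$. This is $O(1/R)$, since $\beta^2J/U^2\asymp\eps^{-3}$.
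\end{proof}

\subsection{The points which survive every row}
Let $\cB(\xi)$ be the set of $\gamma\in[0,1]$ such that
\begin{equation}\label{survivor}
\|\gamma-\xi(\lambda)\|>\eps e^{-j}\qquad\text{for all }j\in\cJ,\ 1\le i\le J,\ \lambda\in W_{j,i}+W_{j,i}.
\end{equation}

\begin{lemma}\label{survivor_lemma}
With probability $1-O(\eps^{1/2})$, the set $\cB(\xi)$ can be covered by $\exp(O(\eps^{3/2}L))$ intervals of length $\eps e^{-L}$.
\end{lemma}

\begin{proof}
Fix a row $j$. Say that $W_i$ is $\eta$-separated if the points $\xi(\lambda)$, $\lambda\in W_i$, are more than $2\eta e^{-j}$ apart from each other. A union bound over differences shows that this fails with probability $O(\eta)$. Call the row \emph{good} if
\begin{enumerate}
\item[(a)] at least $J/2$ of its boxes are $\eps^2$-separated;
\item[(b)] at least $(1-\beta)J$ of its boxes are $\eps^4$-separated;
\item[(c)] $\sum_i\min(\rho_i(x),U)\le(1+\beta)J$ for all $x\in2\delta\Z$ with $0<|x|\le2e^{B-j}$.
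\end{enumerate}
By Markov's inequality, (a) and (b) fail with probability $O(\eps^2)$. There are $O(\eps^{-4}e^B)$ values of $x$ in (c), so by Lemma \ref{correlation_lemma} it fails with probability $O(\eps^{-10}e^{-B})$. Hence a row is good with probability $1-O(\eps^2)$.

Suppose that the row is good, and let $I$ be an interval of length $e^{B-j}$. Let $\gamma_1,\dots,\gamma_p$ be the points of $2\delta\Z$ which are within $\delta$ of some point of $\cB(\xi)\cap I$. We claim that $p\ll\eps^{-6}$.

Let $P_i=\xi(W_i)+[-\eps^2e^{-j},\eps^2e^{-j}]\subset\T$. Since $W_i$ is symmetric and $2\delta+\eps^2e^{-j}<\eps e^{-j}$, condition \eqref{survivor} gives $\phi_i(\gamma_u+y)=0$ for all $u$ and all $y\in P_i$. Consequently
\begin{equation}\label{positivity}
\sum_{u,u'}\rho_i(\gamma_u-\gamma_{u'})=p^2+\int_\T\Bigl(\sum_u\phi_i(\gamma_u+y)-p\Bigr)^2dy\ge p^2(1+|P_i|).
\end{equation}
If $W_i$ is $\eps^4$-separated, then $\rho_i\le\sup\phi_i\le U$. If it is $\eps^2$-separated, then also $|P_i|\ge8\beta$. Sum \eqref{positivity} over the $\eps^4$-separated boxes, and use (c) for the terms with $u\ne u'$. This gives
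\[
(1+3\beta)Jp^2\le\sum_i\sum_{u,u'}\min(\rho_i(\gamma_u-\gamma_{u'}),U)\le JUp+(1+\beta)Jp^2.
\]
Thus $p\le U/2\beta\ll\eps^{-6}$, as claimed.

Let $n_j$ be the least number of intervals of length $e^{-j}$ which cover $\cB(\xi)$. We have shown that $n_j\ll\eps^{-6}n_{j-B}$ for a good row. For any row, $n_j\le2e^Bn_{j-B}$. For the smallest $j\in\cJ$ we have $n_{j-B}\le2\exp(\eps^2L)$. By Markov's inequality, with probability $1-O(\eps^{1/2})$ at most $\eps^{3/2}L/B$ rows are not good. In that case
\[
n_L\le\exp\left(O\left(\eps^2L+\frac LB\log\frac1\eps+\eps^{3/2}L\right)\right)=\exp\bigl(O(\eps^{3/2}L)\bigr).
\]
Cutting each interval into $\lceil1/\eps\rceil$ pieces completes the proof.
\end{proof}

\subsection{Removing the survivors}
\begin{proof}[Proof of Proposition \ref{covering_prop}]
Put $A=\eps^{-1/4}$, $Q=\lceil\eps^{-5/4}\rceil$ and $J'=\lfloor L/(12m\log Q)\rfloor$. For $0\le i<J'$ set $S_i'=e^{2L/(3m_1)}Q^i$ and
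\[
W_i^+=\left\{\lambda\in W(L,\ 2L/3+m_1i\log Q):\langle a,\lambda\rangle\ge S_i'/2\right\}.
\]
Then $\#W_i^+\asymp e^L$, and $S_i'\le\langle a,\lambda\rangle\le2S_i'$ on $W_i^++W_i^+$. Say that a character is $i$-dense if every point of $\T$ is within $Ae^{-L}$ of one of its values on $W_i^++W_i^+$.

A random character is $i$-dense with probability $1-O(1/A)$. Indeed, let $y\in\T$ be uniform and independent of $\xi$. The variables $\xi(\lambda)-y$, $\lambda\in W_i^+$, are uniform and pairwise independent. By Chebyshev's inequality, the complement of the $\frac12Ae^{-L}$-neighborhood of $\xi(W_i^+)$ has expected measure $O(1/A)$. So with probability $1-O(1/A)$ this neighborhood has measure greater than $\frac12$. Its sum with itself is then all of $\T$.

Put $\ell_i'=3Ae^{-L}/S_i'$. Realize $\xi$ as $\xi_0+ta$, with $\xi_0$ Haar random and $t$ independent and uniform in $[0,\ell_0')$. Let $t_i=\ell_i'\lfloor t/\ell_i'\rfloor$, which records the first $i$ digits of $t/\ell_0'$ in base $Q$. Call $i$ \emph{active} if $\xi_0+t_ia$ is $i$-dense. Each $\xi_0+t_ia$ is Haar distributed. Hence, with probability $1-O(\eps^{1/4})$, at least $J'/2$ indices are active and $\xi_0$ satisfies the conclusion of Lemma \ref{survivor_lemma}.

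For $\lambda\in W_{j,i}+W_{j,i}$ we have $|t\langle a,\lambda\rangle|\le2\ell_0'e^{L/(2m_1)}\le\eps e^{-L}$. Therefore \eqref{covering} is soluble for every $\gamma\in[0,1]\setminus\cB(\xi_0)$, whatever the value of $t$.

Now fix $\xi_0$, and let $\gamma_0$ be the center of one of the intervals covering $\cB(\xi_0)$. If $i$ is active, we may choose $\lambda\in W_i^++W_i^+$, depending on $t$ only through $t_i$, such that
\[
(\xi_0+t_ia)(\lambda)\equiv\gamma_0-u\bmod1,\qquad\tfrac12Ae^{-L}\le u\le\tfrac52Ae^{-L}.
\]
The point $t^*=t_i+u/\langle a,\lambda\rangle$ lies in $[t_i,t_i+\ell_i')$. If the next digit of $t/\ell_0'$ agrees with that of $t^*/\ell_0'$, then
\[
\|\xi(\lambda)-\gamma_0\|\le\frac{2S_i'\ell_i'}Q\le6\eps e^{-L}.
\]
In that case \eqref{covering} is soluble for every $\gamma$ in the interval around $\gamma_0$.

Given $t_i$, the digits agree with probability $1/Q$. Form the product, over the active indices, of $(1-1/Q)^{-1}$ times the indicator of disagreement. It has mean $1$, as one sees by conditioning on the digits in turn. So the probability that at least $J'/2$ indices are active and the digits never agree is at most
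\[
\left(1-\frac1Q\right)^{J'/2}\le\exp\left(-\frac{c\,\eps^{5/4}L}{\log(1/\eps)}\right)
\]
for some $c>0$. There are $\exp(O(\eps^{3/2}L))$ choices of $\gamma_0$, and they depend only on $\xi_0$. The sum of these probabilities is therefore $O(\eps)$.
\end{proof}

\section{Proof of the Theorems}
We first combine the preceding sections for an arbitrary homogeneous family.

\begin{proposition}\label{family_prop}
Let $r_1\ge1$, let $\cQ\subset V^{(r_2)}$ be a closed cube, and let $T\to\infty$.
\begin{enumerate}
\item For each $\eta>0$, all but $o(T^d)$ points $v\in\Z^d\cap T\cQ$ satisfy $\mu(R(v))<\kappa(r_1,r_2)+\eta$.
\item If $r_1+r_2\ge3$, all but $o(T^d)$ of these points satisfy $\mu(R(v))\ll_\cQ(\log T)^{-1/19}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $(x,\xi,u)\in\cQ\times\T^m\times\R$ define
\[
\Phi(x,\xi,u)=\mu\bigl(\{(z,\ b(x)q+uz\one):q\in\Z^m,\ z\equiv q\cdot\xi\bmod1\}\bigr).
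\]
Dilating $E$ does not change $\mu$, so \eqref{ring_lattice} gives $\mu(R(v))=\Phi(v/T,\xi_v,T^{-k})$. By Lemma \ref{generic_lemma}, $\Phi$ is upper semicontinuous, and the set of $(x,\xi)$ with $\Phi(x,\xi,0)<\kappa+\eta$ is open and of full measure. Choose a Lipschitz function $0\le F\le1$, compactly supported in this set, whose integral is as close as we like to $\vol\cQ$. For all small $u$ we have $\Phi(x,\xi,u)<\kappa+\eta$ on the support of $F$. Proposition \ref{equidistribution_prop} now gives (1).

For (2), the algebra $E$ has at least two factors. Let $E_1$ be one of them and let $E_2$ be the product of the others. Take $L=\frac\theta3\log T$ and $\eps=L^{-1/19}$. Let $\cG$ be the set of $(x,\xi)$ for which the lattice $b(x)\Z^m$ and the character $b(x)q\mapsto q\cdot\xi$ satisfy the conclusion of Proposition \ref{covering_prop}. The function
\[
F=\min\bigl(1,\ T^\theta\operatorname{dist}(\,\cdot\,,\cG)\bigr)
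\]
has Lipschitz constant at most $T^\theta$ and integral $O(\eps^{1/4})$. By Proposition \ref{equidistribution_prop}, for all but $o(T^d)$ points $v$ the pair $(v/T,\xi_v)$ is within $T^{-\theta}$ of some $(x,\xi)\in\cG$. Fix such a $v$.

Given $\gamma\in\R$, let $b(x)q$ solve \eqref{covering}. Then $|q|\ll e^L$. Put $\lambda=b(v/T)q$. We have
\[
|\lambda-b(x)q|+\|q\cdot(\xi_v-\xi)\|\ll e^LT^{-\theta}=e^{-2L}.
\]
It follows that
\begin{equation}\label{perturbed}
\Pi(\lambda)\,\|q\cdot\xi_v-\gamma\|\ll\eps.
\end{equation}

Now let $(\gamma,y)\in\R\times E$ be arbitrary. After translating by an element of $R(v)$, we may assume that $y-\gamma\one=O(T^k)$. Choose $q$ and $\lambda$ as in \eqref{perturbed}, and choose $z\equiv q\cdot\xi_v\bmod1$ with $|z-\gamma|\le\frac12$. The element $\alpha=(z,T^k\lambda+z\one)$ lies in $R(v)$, and
\[
\alpha-(\gamma,y)=\bigl(z-\gamma,\ T^k(\lambda+O(1))\bigr).
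\]
Hence $N(\alpha-(\gamma,y))\ll T^{km}\,\Pi(\lambda)\,|z-\gamma|\ll\eps T^{km}$. Since $d(R(v))\asymp T^{km}$, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_theorem}]
Let $n=3,4,5$ and $T=X^{1/d}$. Given $\eta'>0$, take the set $\Omega$ of Lemma \ref{compact_lemma} for $\eta'$, and cover it by finitely many closed cubes in $V^{(r_2)}$. Distinct fields correspond to distinct points $v$. For any constant $C$, all large $X$ and $|D_K|\le X$, we have
\[
C(\log T)^{-1/19}\le(\log|D_K|)^{-1/20}.
\]
By Proposition \ref{family_prop} and \eqref{order_bound}, the stated upper bounds therefore hold for all but $(\eta'+o(1))X$ fields with $|D_K|\le X$. There are $\gg X$ fields in total and $\eta'$ is arbitrary, so the exceptions have density zero.

For $n=2$, the order of discriminant $D>0$ is generated by $\frac12(D+\sqrt D)$. Its value of $\mu$ is $\Phi(\frac12(D+\sqrt D),D^{-1/2})$, where
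\[
\Phi(\xi,u)=\mu\bigl(\{(z,\ -q+uz):q\in\Z,\ z\equiv q\xi\bmod1\}\bigr).
\]
The numbers $\frac12(D+\sqrt D)$ are equidistributed modulo one as $D$ runs through a residue class modulo $4$. The argument for Proposition \ref{family_prop}(1) thus gives $\mu<\kappa+\eta$ for almost all discriminants. Fundamental discriminants have positive density, so the same holds for almost all fields.

In the two signatures of unit rank one, equality in \eqref{order_bound} gives $M(K)\ge\kappa|D_K|^{1/2}$ for every $K$. Finally, Davenport's theorems \cite{D50,D51a} give an absolute $c>0$ with $M(K)\ge c|D_K|^{1/2}$ for all these fields. Comparing with the upper bound shows that $\kappa\ge c>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forms_theorem}]
Consider the real forms in $[-1,1]^{n+1}$ which have a real root. Apart from a set of arbitrarily small Jordan content, they are covered by finitely many closed cubes, each contained in some $V^{(r_2)}$ with $r_1\ge1$. Since $n\ge4$, these signatures have $r_1+r_2\ge3$. Apply Proposition \ref{family_prop}(2) to the rings $R_f$ with $T=H$. Almost all forms are irreducible, and for these \eqref{order_bound} gives the result.
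\end{proof}

\end{document}
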